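\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\renewcommand*{\leq}{\leqslant} \renewcommand*{\geq}{\geqslant}

\newcommand*{\vare}{\varepsilon} \newcommand*{\varp}{\varphi}
\newcommand*{\mC}{\mathbb C} \newcommand*{\mN}{\mathbb N}
\newcommand*{\mR}{\mathbb R} \newcommand*{\mT}{\mathbb T}
\newcommand*{\mZ}{\mathbb Z}
\newcommand*{\cB}{\mathcal B} \newcommand*{\cC}{\mathcal C}
\newcommand*{\cD}{\mathcal D} \newcommand*{\cG}{\mathcal G}
\newcommand*{\cH}{\mathcal H} \newcommand*{\cL}{\mathcal L}
\newcommand*{\cM}{\mathcal M} \newcommand*{\cN}{\mathcal N}
\newcommand*{\cT}{\mathcal T} \newcommand*{\cV}{\mathcal V}
\newcommand*{\cY}{\mathcal Y}
\newcommand*{\fG}{\mathfrak G} \newcommand*{\fS}{\mathfrak S}
\newcommand*{\bx}{\overline{x}} \newcommand*{\by}{\overline{y}}
\newcommand*{\bz}{\overline{z}} \newcommand*{\bsigma}{\overline{\sigma}}
\newcommand*{\tF}{\widetilde{F}} \newcommand*{\tM}{\widetilde{M}}
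\newcommand*{\tbeta}{\widetilde{\beta}} \newcommand*{\tmu}{\widetilde{\mu}}
\newcommand*{\hbeta}{\widehat{\beta}} \newcommand*{\homega}{\widehat{\omega}}
\newcommand*{\hN}{\widehat{\cN}}
\newcommand*{\ri}{\mathrm i} \newcommand*{\id}{\mathrm{id}}
\newcommand*{\ek}{e^{\ri\langle k,\varp\rangle}}

\DeclareMathOperator{\codim}{codim} \DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\Fix}{Fix} \DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rIm}{Im} \DeclareMathOperator{\spec}{spec}

\newtheorem{lem}{Lemma} \newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition} \newtheorem*{rmk}{Remark}

\allowdisplaybreaks

\begin{document}

\title[A direct approach to the reversible context~2]%
{A direct approach to quasi-periodic perturbations \\ in the reversible KAM context~2}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short self-contained proof of Sevryuk's theorem on Whitney smooth families of reducible invariant tori in quasi-periodically forced systems within the reversible context~2 of KAM theory. The proof repeats one explicit change of variables that halves the error. It uses no other KAM theorem, no additional parameters, and no extension theorem.
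\end{abstract}

\maketitle

\section{Introduction}\label{intro}

KAM theory describes the invariant tori with quasi-periodic motions that survive small perturbations of an integrable system. In its reversible branch, a vector field $V$ and an involution $G$ of the phase space satisfy $DG\cdot V=-V\circ G$, and one looks for tori $\cT$ preserved by $G$ as well as by the flow. Following \cite{BHS96}, one speaks of the \emph{reversible context~2} if $\dim\Fix G<\frac12\codim\cT$, and of the context~1 otherwise. The model for the context~2 is
\[
\dot x=\omega,\quad \dot y=\sigma,\quad \dot z=Mz,\qquad G:(x,y,z)\mapsto(-x,-y,Rz),
\]
where $x$ is an angular variable, $R^2=I$, and $M$ is an invertible matrix with $MR=-RM$. The symmetry permits the drift $\sigma$, so a perturbed system can be expected to have an invariant torus only after $\sigma$ has been tuned.

The theory in this context is due to M.~B.~Sevryuk. His first results \cite{S11,S12MMJ,S12IM} rest on Moser's modifying terms theorem \cite{M67}. In \cite{S17MMJ} he considered perturbations depending on time quasi-periodically and obtained Whitney smooth families of reducible tori under a weak nondegeneracy condition of R\"ussmann type. This is Theorem~\ref{thmain} below.

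The proof in \cite{S17MMJ}, which is the only one known to us, has three layers. The small divisors are handled by a theorem of Broer, Ciocci, Han{\ss}mann, and Vanderbauwhede \cite{BCHV09} on normally resonant tori in the context~1. From that theorem, a ``source'' theorem for the context~2 is derived in \cite{S16}. Finally, Herman's method is applied: one adds parameters that unfold the frequencies and the Floquet matrix, invokes the source theorem, removes the new parameters by the implicit function theorem, and estimates the measure by a Diophantine lemma of \cite{S07}. The later paper \cite{S17PP} relies on the same source theorem.

Here we prove the whole of Theorem~\ref{thmain} from Cauchy's estimates, linear algebra, and calculus. We let $\omega$ and $M$ move freely and count $\sigma$ among the normal variables, $w=(y,z,\sigma)$. The averaged homological equation is then solved by the explicit formula~\eqref{mean}, so nothing has to be unfolded and no implicit equation arises. At step $j$ we work in the domain $|w|<4^{-j}$ with an error $2^{-j}$ and with harmonics of order at most $j^3$. Passing to the next domain divides the higher order terms in $w$ by three, so these terms never enter the homological equation. Every loss, whether it comes from the small divisors or from any fixed number of differentiations, is a power of $j$. Convergence and infinite smoothness therefore both follow from the fact that $\sum j^\kappa2^{-j}<\infty$ for each $\kappa$.

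The separate devices are known, and our contribution is to combine them so that little remains to be estimated. The idea of making $\sigma$ a phase variable is taken from \cite{S16}. Transformations affine in the normal variables are those of \cite{M67}. Truncating the Fourier series and shrinking the normal domain are classical, see P\"oschel's lecture \cite{P01}. Iterations with only geometric decay of the error are due to R\"ussmann \cite{R01,R10}; a very short one, for vector fields on a torus and without regularity in the parameters, is P\"oschel's \cite{P11}. Imposing the Diophantine conditions only on the smoothly extended final frequencies is Herman's idea, see \cite{F04,S95}. In the Hamiltonian setting, Xu and Lu \cite{XL16} carried it out by a direct iteration without nondegeneracy assumptions. Smooth interpolation by cutoff functions is also standard, cf.\ \cite{CG82}.

The plan is as follows. Section~\ref{prelim} contains the definitions and the measure estimate, with its proof. The theorem is stated in Section~\ref{mainres}. One step of the iteration is carried out in Section~\ref{step}, and the theorem is proven in Section~\ref{proof}.

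\section{Preliminaries}\label{prelim}

We write $\mT^n=(\mR/2\pi\mZ)^n$. The symbol $|{\cdot}|$ stands for the $\ell_1$-norm of integer vectors, the maximum norm of all other vectors, and the corresponding operator norm of matrices. In this section, $\|{\cdot}\|$ is the Euclidean norm. If a mapping $H$ between complex normed spaces is holomorphic and bounded by $K$ in the ball of radius $t$ about $a$, then Cauchy's estimate and the Schwarz lemma on complex lines give
\begin{equation}
|DH(a)|\leq K/t,\qquad |H(b)-H(a)|\leq 2K|b-a|/t
\label{Cauchy}
\end{equation}
for all $b$ in that ball.

The next three definitions are those of \cite{S17MMJ}, in the cases we need. Let $R$ be a real involutive $2p\times2p$ matrix whose two eigenspaces are both $p$-dimensional.

\begin{dfn}
The spectrum of a real matrix anti-commuting with $R$ \emph{has the form} $\fS(\nu_1,\nu_2,\nu_3;\alpha,\beta)$, where $\nu_1+\nu_2+2\nu_3=p$, if it consists of the numbers
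\begin{gather*}
\pm\alpha_j\quad(1\leq j\leq\nu_1),\qquad \pm\ri\beta_j\quad(1\leq j\leq\nu_2),\\
\pm\alpha_{\nu_1+j}\pm\ri\beta_{\nu_2+j}\quad(1\leq j\leq\nu_3)
\end{gather*}
with all $\alpha_j$ and $\beta_j$ positive. We put $\nu=\nu_2+\nu_3$, so that $\beta\in\mR^\nu$.
\end{dfn}

The characteristic polynomial of such a matrix is real and even. Hence a simple spectrum omits $0$ and has the above form, and a simple eigenvalue lying on a coordinate axis cannot leave that axis. Thus, among real matrices anti-commuting with $R$ and having simple spectrum, $\nu_1,\nu_2,\nu_3$ are locally constant and $\beta$ is locally an analytic function $\hbeta$ of the matrix.

\begin{dfn}
A pair $\varpi\in\mR^d$, $\beta\in\mR^\nu$ is \emph{affinely $(\tau,\gamma,2)$-Diophantine} if
\[
\bigl|\langle\varpi,k\rangle+\langle\beta,l\rangle\bigr|\geq\gamma|k|^{-\tau}
\quad\text{for all } k\in\mZ^d\setminus\{0\},\ l\in\mZ^\nu,\ |l|\leq2.
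\]
The vector $\varpi$ is \emph{$(\tau,\gamma)$-Diophantine} if these inequalities hold for $l=0$.
\end{dfn}

Fix $Q\in\mN$. For a real function $H$ that is $C^Q$-smooth near $0\in\mR^s$, put
\[
[H]=\max_{1\leq J\leq Q}\,\max_{\|u\|=1}\bigl|\partial_u^JH(0)\bigr|,
\]
where $\partial_u$ is the derivative along $u\in\mR^s$. This seminorm vanishes exactly when all the partial derivatives of $H$ of orders $1,\ldots,Q$ vanish at $0$.

\begin{dfn}\label{nondeg}
Let $F$ and $\beta$ be $C^Q$-smooth near $0\in\mR^s$ with values in $\mR^n$ and $\mR^\nu$. Put $\Xi_l=[\langle\beta,l\rangle]$ and, if $n>0$, $\rho=\min_{\|e\|=1}[\langle F,e\rangle]$. For $n>0$, the pair $F$, $\beta$ is \emph{affinely $(Q,2)$-nondegenerate} at $0$ if $\rho>0$ and
\[
\bigl[\langle F,k\rangle+\langle\beta,l\rangle\bigr]>0
\]
whenever $k\in\mZ^n$, $l\in\mZ^\nu$, $1\leq|l|\leq2$, and $\|k\|\leq\Xi_l/\rho$. For $n=0$, the requirement is that $\Xi_l>0$ whenever $1\leq|l|\leq2$. For $\nu=0$, the conditions involving $l$ are void.
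\end{dfn}

The following lemma is a version of the Diophantine lemma of \cite{S07}. Estimates of this kind go back to Pyartli \cite{P69}; the argument with divided differences is well known, see e.g.\ \cite{CCW99}.

\begin{lem}\label{lmDioph}
Let $F$, $\beta$ be affinely $(Q,2)$-nondegenerate at $0$, and let $\Omega\in\mR^N$ be $(\tau_\ast,\gamma_\ast)$-Diophantine. Let the closed ball $\Gamma\subset\mR^s$ about $0$ and the number $\delta_0>0$ be small enough. Then for all $\vare\in(0,1)$ and $\tau>(n+N)Q$ with $\tau\geq\tau_\ast$ there is $\gamma\in(0,\gamma_\ast]$ with the following property. Whenever $\tF$, $\tbeta$ are $\delta_0$-close to $F$, $\beta$ in $C^Q(\Gamma)$, the pair $\bigl(\tF(\mu),\Omega\bigr)$, $\tbeta(\mu)$ is affinely $(\tau,\gamma,2)$-Diophantine for all $\mu\in\Gamma$ outside a set of measure less than $\vare\meas\Gamma$.
\end{lem}

\begin{proof}
Consider the nonzero $(k,l)\in\mZ^n\times\mZ^\nu$ with $|l|\leq2$. The quantity $[\langle F,k\rangle+\langle\beta,l\rangle]$ is positive for all of them: in the cases not listed in Definition~\ref{nondeg}, it is at least $\rho\|k\|-\Xi_l>0$. The unit vectors $(k,l)/\|(k,l)\|$ can accumulate only at vectors $(e,0)$, where this quantity is at least $\rho$. By compactness, it is at least $2c\|(k,l)\|$ for some $c>0$. So, if $\Gamma$ and $\delta_0$ are small, each $(k,l)$ has an order $J\in\{1,\ldots,Q\}$ and a unit vector $u$ such that
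\begin{equation}
\bigl|\partial_u^J\bigl(\langle\tF,k\rangle+\langle\tbeta,l\rangle\bigr)\bigr|\geq c\quad\text{throughout }\Gamma.
\label{transv}
\end{equation}

Suppose that a real function $\psi$ satisfies $|\psi^{(J)}|\geq c$ on a segment and that the set $\{|\psi|\leq t\}$, where $t\leq1$, has measure $\lambda>0$. This set contains $J+1$ points at mutual distances at least $\lambda/J$. The divided difference of $\psi$ at these points is a value of $\psi^{(J)}/J!$, whence $c/J!\leq(J+1)t(J/\lambda)^J$. Thus $\lambda\leq Ct^{1/Q}$ with $C=C(c,Q)$.

Apply this on the chords of $\Gamma$ parallel to $u$. By~\eqref{transv} and Fubini's theorem, for $K\in\mZ^N$ and $\gamma\leq\min(1,\gamma_\ast)$ the inequality
\[
\bigl|\langle\tF(\mu),k\rangle+\langle\Omega,K\rangle+\langle\tbeta(\mu),l\rangle\bigr|<\gamma|(k,K)|^{-\tau},\qquad (k,K)\neq0,
\]
holds on a set of measure at most $C'\gamma^{1/Q}|(k,K)|^{-\tau/Q}$, where $C'=C'(c,Q,\Gamma)$. In the remaining case $(k,l)=0$ it holds nowhere, by the assumption on $\Omega$. Since $\tau/Q>n+N$, the sum of these bounds is $O(\gamma^{1/Q})$, and it suffices to take $\gamma$ small.
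\end{proof}

\section{The Main Result}\label{mainres}

Let $n,p\geq0$ and $m,N,s\geq1$ be integers. The phase variables are $x\in\mT^n$, $X\in\mT^N$, and small $y\in\mR^m$, $z\in\mR^{2p}$. The parameters $\sigma\in\mR^m$ and $\mu\in\mR^s$ are small as well. We study the real analytic family
\begin{equation}
\begin{aligned}
\dot x&=F(\mu)+\Delta(\sigma,\mu)+\xi(y,z,\sigma,\mu)+f(x,y,z,\sigma,\mu,X),\\
\dot y&=\sigma+\eta(y,z,\sigma,\mu)+g(x,y,z,\sigma,\mu,X),\\
\dot z&=M(\mu)z+\zeta(y,z,\sigma,\mu)+h(x,y,z,\sigma,\mu,X),\\
\dot X&=\Omega.
\end{aligned}
\label{eqpert}
\end{equation}
Here $\Delta=O(\sigma)$, $\xi=O(y,z)$, $\eta=O_2(y,z)$, and $\zeta=O_2(y,z,\sigma)$, where $O_2$ denotes terms of order at least two. The terms $f,g,h$ form the perturbation, and everything else is fixed. The vector $\Omega$ is $(\tau_\ast,\gamma_\ast)$-Diophantine for some $\tau_\ast\geq N-1$ and $\gamma_\ast>0$. We assume that~\eqref{eqpert} is reversible under
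\[
\fG:(x,y,z,X)\mapsto(-x,-y,Rz,-X)
\]
with $R$ as in Section~\ref{prelim}, that $M(\mu)R=-RM(\mu)$, and that $M(0)$ has simple spectrum. For small $\mu$, the spectrum of $M(\mu)$ then has the form $\fS\bigl(\nu_1,\nu_2,\nu_3;\alpha(\mu),\beta(\mu)\bigr)$ with $\beta=\hbeta\circ M$.

\begin{thm}[{\cite[Theorem~1]{S17MMJ}}]\label{thmain}
If $F$, $\beta$ are affinely $(Q,2)$-nondegenerate at $0$ for some $Q\in\mN$, then every sufficiently small closed ball $\Gamma\subset\mR^s$ about $0$ has the following property. Let $\cC$ be any complex neighborhood of the set
\[
\{x\in\mT^n,\ y=0,\ z=0,\ \sigma=0,\ \mu\in\Gamma,\ X\in\mT^N\},
\]
and let $\cL\in\mN$, $\vare_1>0$, $\vare_2\in(0,1)$, $\tau>(n+N)Q$, $\tau\geq\tau_\ast$. One can choose $\delta>0$ and $\gamma\in(0,\gamma_\ast]$ so that, whenever $f,g,h$ extend holomorphically to $\cC$ with $|f|,|g|,|h|<\delta$, there are a set $\cG\subset\Gamma$, a mapping $\Theta:\Gamma\to\mR^m$, and real changes of variables
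\begin{equation}
\begin{aligned}
x&=\bx+a(\bx,X,\mu),\\
y&=\by+b^0(\bx,X,\mu)+b^1(\bx,X,\mu)\by+b^2(\bx,X,\mu)\bz,\\
z&=\bz+c^0(\bx,X,\mu)+c^1(\bx,X,\mu)\by+c^2(\bx,X,\mu)\bz,
\end{aligned}
\label{change}
\end{equation}
defined for all $\mu\in\Gamma$ and leaving $X$ unchanged, that satisfy \textup{i)--v)}.

\textup{i)} The coefficients $a,b^0,b^1,b^2,c^0,c^1,c^2$ are analytic in $(\bx,X)$. They and $\Theta$ are $C^\infty$-smooth in $\mu$, and the partial derivatives of orders $0,\ldots,\cL$ of all their components are less than $\vare_1$ in modulus on $\mT^{n+N}\times\Gamma$. The mean of $a$ over $\mT^{n+N}$ is zero.

\textup{ii)} For all $\mu\in\Gamma$, the transformation~\eqref{change} commutes with $\fG$.

\textup{iii)} $\meas\cG>(1-\vare_2)\meas\Gamma$.

\textup{iv)} For $\mu\in\cG$ and $\sigma=\Theta(\mu)$, the transformation~\eqref{change} turns~\eqref{eqpert} into
\begin{equation}
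\dot{\bx}=\omega'+O(\by,\bz),\quad \dot{\by}=O_2(\by,\bz),\quad \dot{\bz}=M'\bz+O_2(\by,\bz),\quad \dot X=\Omega,
\label{goal}
\end{equation}
where the vector $\omega'\in\mR^n$ and the real invertible matrix $M'$ depend on $\mu$ only.

\textup{v)} For $\mu\in\cG$, the matrix $M'$ anti-commutes with $R$ and has simple spectrum of the form $\fS(\nu_1,\nu_2,\nu_3;\alpha',\beta')$, and the pair $(\omega',\Omega)$, $\beta'$ is affinely $(\tau,\gamma,2)$-Diophantine.
\end{thm}

Thus, for most $\mu$ and a suitable $\sigma$, the system has the invariant $(n+N)$-torus $\{\by=0,\ \bz=0\}$ with frequencies $(\omega',\Omega)$ and constant normal matrix $0\oplus M'$.

\section{The Step Lemma in the Reversible Context~2}\label{step}

The parameter $\mu$ plays no role in this section. A linear change of $z$ does not affect Theorem~\ref{thmain}, so we take $R$ diagonal. Put
\[
d=n+N,\quad \varp=(x,X),\quad w=(y,z,\sigma),\quad G(\varp,w)=(-\varp,-y,Rz,\sigma).
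\]
A \emph{field} is a holomorphic mapping of $(\varp,w)$, $2\pi$-periodic in $\varp$, with values in $\mC^d\times\mC^{2m+2p}$. Its components are listed in the order $x,X,y,z,\sigma$. We use three kinds of fields.

The \emph{normal forms} are the fields $\cN_v=(\omega,\Omega,\sigma,Mz,0)$, where $v=(\omega,M)$ belongs to the space $\cV$ of complex pairs with $MR=-RM$, normed by $|v|=\max(|\omega|,|M|)$. They satisfy $\cN_v\circ G=-G\cN_v$.

A field $P$ is an \emph{admissible perturbation} if $P\circ G=-GP$, $P_X=0$, and $P_\sigma=0$.

The linear space $\cY$ consists of the fields $Y$ with $Y\circ G=GY$ such that $Y_X=0$, $Y_x$ depends on $\varp$ only, $Y_y$ and $Y_z$ are affine in $w$, and $Y_\sigma$ is an affine function of $\sigma$ alone. A composition of mappings of the form $\id+Y$, $Y\in\cY$, is again of this form.

Fix $r>0$. For $j\in\mN$ put
\begin{gather*}
\cD_j=\bigl\{|\rIm\varp|<r+1/j,\ |w|<4^{-j}\bigr\},\\
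|(\varp,w)|_j=\max\bigl(|\varp|,4^j|w|\bigr),\qquad \|P\|_j=\sup_{\cD_j}|P|_j.
\end{gather*}
Note that $|{\cdot}|_j\leq|{\cdot}|_{j+1}\leq4|{\cdot}|_j$. The \emph{jet} of a field $P$ is
\[
TP=\bigl(P_\varp(\varp,0),\ P_w(\varp,0)+\partial_wP_w(\varp,0)w\bigr).
\]
By Cauchy's estimate, each part of $P$ homogeneous in $w$ has norm at most $\|P\|_j$. In particular, the coefficients $P_\varp(\varp,0)$, $4^jP_w(\varp,0)$, $\partial_wP_w(\varp,0)$ are bounded by $\|P\|_j$. On $\cD_{j+1}$ the part of degree $i$ gains the factor $4^{-i}$. Since $\sum_{i\geq1}4^{-i}=4\sum_{i\geq2}4^{-i}=\frac13$, we get
\begin{equation}
\|TP\|_j\leq2\|P\|_j,\qquad \|P-TP\|_{j+1}\leq\tfrac13\|P\|_j.
\label{third}
\end{equation}

The Fourier coefficients of the jet of an admissible perturbation lie in the finite dimensional space $E$ of fields $Z$ with
\[
Z_x=a,\quad Z_X=0,\quad (Z_y,Z_z)=b+Bw,\quad Z_\sigma=0,
\]
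where $a,b,B$ are arbitrary constants. The homological operator $\cH_vY=DY\cdot\cN_v-D\cN_v\cdot Y$ acts by $\cH_v(\ek Z)=\ek L_k(v)Z$, where $k\in\mZ^d$ and
\begin{equation}
L_k(v)(a,b,B)=\ri\bigl\langle k,(\omega,\Omega)\bigr\rangle(a,b,B)+\bigl(0,\,-\tM b,\,B\Lambda-\tM B\bigr).
\label{Lk}
\end{equation}
Here $\tM(y,z)=(0,Mz)$ and $\Lambda(y,z,\sigma)=(\sigma,Mz,0)$. We measure these operators, their differences, and their inverses in the operator norm induced by $\|{\cdot}\|_j$ on $E$. The result does not depend on $j$, because changing $j$ amounts to rescaling $b$, which commutes with~\eqref{Lk}.

\begin{dfn}
Fix $A\geq1$. A point $v=(\omega,M)\in\cV$ is \emph{$j$-nonresonant} if $M$ and all the $L_k(v)$ with $0<|k|\leq j^3$ have inverses of norm less than $j^A$.
\end{dfn}

\begin{lem}\label{lmstep}
There are $\kappa$ and $j_\ast$, depending only on $A$ and the dimensions, with the following property. Let $j\geq j_\ast$, let $v$ be $j$-nonresonant, and let $P$ be an admissible perturbation on $\cD_j$ with $\|P\|_j\leq2^{-j}$. Then there are $Y\in\cY$, $v^+\in\cV$, and an admissible perturbation $P^+$ such that
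\[
\|Y\|_j\leq j^\kappa2^{-j},\qquad |v^+-v|\leq2^{-j},\qquad \|P^+\|_{j+1}\leq2^{-j-1},
\]
the mapping $\id+Y$ sends $\cD_{j+1}$ into $\cD_j$, and
\begin{equation}
(\cN_v+P)\circ(\id+Y)=(I+DY)(\cN_{v^+}+P^+)\quad\text{on }\cD_{j+1}.
\label{conj}
\end{equation}
If $v$ and $P$ are real, or depend holomorphically on a parameter, then the same is true of $Y$, $v^+$, and $P^+$.
\end{lem}

\begin{proof}
Put $\vare=2^{-j}$ and $t=1/(2j^2)$. The constants $C$ and the quantities $o(1)$, $j\to\infty$, below are uniform in $v$ and $P$. Expand $TP=\sum_k\ek Z_k$ with $Z_k\in E$. By~\eqref{third},
\begin{equation}
\|Z_k\|_j\leq2\vare e^{-|k|(r+1/j)}.
\label{Fourier}
\end{equation}

\emph{The mean.} Write
\[
Z_0=(\homega,\ 0,\ g_0+g_1y+g_2z+g_3\sigma,\ h_0+h_1y+h_2z+h_3\sigma,\ 0).
\]
The identity $Z_0\circ G=-GZ_0$ says that
\begin{equation}
\begin{gathered}
g_1=0,\qquad g_2R=g_2,\qquad h_2R=-Rh_2,\\
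Rh_0=-h_0,\qquad Rh_1=h_1,\qquad Rh_3=-h_3.
\end{gathered}
\label{parity}
\end{equation}
Set $v^+=v+(\homega,h_2)\in\cV$ and $\hN=\cN_{v^+}-\cN_v$. Then $|v^+-v|=\|\hN\|_j\leq\vare$. Define a field $Y^0$ by $Y^0_\varp=0$ and
\begin{equation}
\begin{aligned}
Y^0_y&=g_2M^{-1}z,\\
Y^0_z&=-M^{-1}(h_0+h_1y+h_3\sigma)-M^{-2}h_1\sigma,\\
Y^0_\sigma&=-g_0-g_3\sigma.
\end{aligned}
\label{mean}
\end{equation}
The $y$- and $z$-components of $\cH_vY^0$ are $g_2z-Y^0_\sigma$ and $-M^{-1}h_1\sigma-MY^0_z$, and the other components vanish. As $g_1=0$, this means that $\cH_vY^0=Z_0-\hN$. The relations~\eqref{parity} and $M^{-1}R=-RM^{-1}$ show that $Y^0\in\cY$. Also, $\|Y^0\|_j\leq Cj^{2A}\vare$.

\emph{The other harmonics.} Set
\[
Y^1=\sum_{0<|k|\leq j^3}\ek L_k(v)^{-1}Z_k,\quad\text{so that}\quad
\cH_vY^1=\sum_{0<|k|\leq j^3}\ek Z_k.
\]
By~\eqref{Fourier}, $\|Y^1\|_j\leq Cj^{3d+A}\vare$. Since $\cH_v(GY^1\circ G)=-G(\cH_vY^1)\circ G=\cH_vY^1$ and the operators $L_k(v)$ involved are injective, we have $GY^1\circ G=Y^1$. Hence $Y=Y^0+Y^1$ lies in $\cY$, and $\|Y\|_j\leq j^\kappa\vare$ for $\kappa=3d+2A$ and large $j$. Moreover,
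\begin{equation}
\cH_vY=P-\hN-W,\quad\text{where}\quad W=P-TP+\sum_{|k|>j^3}\ek Z_k.
\label{homol}
\end{equation}
As $\frac1j-\frac1{j+1}\geq t$, the $\|{\cdot}\|_{j+1}$-norm of the last sum is at most
\[
8\vare\sum_{|k|>j^3}e^{-t|k|}\leq8\vare e^{-j/4}\sum_ke^{-t|k|/2}\leq Cj^{2d}e^{-j/4}\vare.
\]
Together with~\eqref{third}, this gives $\|W\|_{j+1}\leq\bigl(\frac13+o(1)\bigr)\vare$.

\emph{The new perturbation.} The $|{\cdot}|_j$-ball of radius $t$ about any point of $\cD_{j+1}$ lies in $\cD_j$, and $\|Y\|_j/t=o(1)$. So $\id+Y$ maps $\cD_{j+1}$ into $\cD_j$ for large $j$. By~\eqref{Cauchy}, on $\cD_{j+1}$ we have $DY=o(1)$ and $P\circ(\id+Y)-P=o(1)\vare$ with respect to $|{\cdot}|_j$, and hence with respect to $|{\cdot}|_{j+1}$. The field $\cN_v$ is affine, so $\cN_v\circ(\id+Y)=\cN_v+D\cN_v\cdot Y$. In view of~\eqref{homol}, equation~\eqref{conj} is therefore equivalent to
\[
P^+=(I+DY)^{-1}\bigl(W+P\circ(\id+Y)-P-DY\cdot\hN\bigr).
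\]
We take this as the definition of $P^+$ and obtain $\|P^+\|_{j+1}\leq\bigl(\frac13+o(1)\bigr)\vare\leq\vare/2$ for large $j$.

Since $\id+Y$ commutes with $G$, equation~\eqref{conj} gives $P^+\circ G=-GP^+$. Its $X$- and $\sigma$-components read $P^+_X=0$ and $(I+\partial_\sigma Y_\sigma)P^+_\sigma=0$. So $P^+$ is admissible. The last assertion of the lemma is seen from the formulas, because for real data the terms of $Y^1$ with indices $k$ and $-k$ are complex conjugate.
\end{proof}

\section{A Proof of Theorem~\ref{thmain}}\label{proof}

Let $\cM$ be an open neighborhood of $M(0)$, among the real matrices anti-commuting with $R$, on which the spectrum is simple with the same $\nu_1,\nu_2,\nu_3$ and $\hbeta$ is analytic. Take $\Gamma$ and $\delta_0$ so small that Lemma~\ref{lmDioph} applies, $M(\Gamma)\subset\cM$, and the fixed terms of~\eqref{eqpert} are analytic near $\{w=0\}\times\Gamma$. Given $\cC,\cL,\vare_1,\vare_2,\tau$, take $\gamma$ from Lemma~\ref{lmDioph} with $\vare=\vare_2$, and set
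\[
A=3(\tau+1)\dim E+1.
\]
Choose $r>0$ so that the complex compact set $\{|\rIm\varp|\leq2r,\ |w|\leq2r,\ \dist(\mu,\Gamma)\leq r\}$ lies in $\cC$ and the fixed terms are holomorphic near it.

The iteration starts at a large index $j_0\geq\max(j_\ast,1/r)$, and we put $\delta=16^{-j_0}$. The constants $C$ and $C_q$ below do not depend on $j$, $j_0$, $\mu$, or $f,g,h$. We will increase $j_0$ finitely many times, always independently of $f,g,h$.

\subsection*{The iteration}
After adding the equation $\dot\sigma=0$, the system~\eqref{eqpert} is given by the field $V=\cN_{v_{j_0}}+P_{j_0}$, where
\[
v_{j_0}=\bigl(F(\mu),M(\mu)\bigr),\qquad P_{j_0}=(\Delta+\xi+f,\ 0,\ \eta+g,\ \zeta+h,\ 0),
\]
and $\mu$ ranges over $U_{j_0}=\{\mu\in\mC^s:\dist(\mu,\Gamma)<r\}$. The perturbation $P_{j_0}$ is admissible. Since $\Delta+\xi=O(w)$ and $\eta,\zeta=O_2(w)$, for large $j_0$ we have
\[
\|P_{j_0}\|_{j_0}\leq C4^{-j_0}+4^{j_0}\delta\leq2^{-j_0}.
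\]
For $j\geq j_0$, define inductively the open sets
\[
U_{j+1}=\{\mu\in U_j: v_j(\mu)\text{ is $j$-nonresonant}\},
\]
and let $Y_j$, $v_{j+1}$, $P_{j+1}$ be the result of applying Lemma~\ref{lmstep} to $v_j$, $P_j$. These objects are holomorphic in $\mu\in U_{j+1}$ and real for real $\mu$. For the moment we allow $U_{j+1}$ to be empty.

Define $S_j\in\cY$ by $S_{j_0}=0$ and $\id+S_{j+1}=(\id+S_j)\circ(\id+Y_j)$. By~\eqref{conj},
\begin{equation}
V\circ(\id+S_j)=(I+DS_j)(\cN_{v_j}+P_j)\quad\text{on }\cD_j\text{ for }\mu\in U_j.
\label{conjj}
\end{equation}
The fields $Y_j$ and $S_j$ are affine in $w$, so they are defined on the larger domain $\cD_j^\ast=\{|\rIm\varp|,|w|<r+1/j\}$. The coefficients of $Y_j=TY_j$ are bounded by $\|Y_j\|_j$, whence $|Y_j|\leq Cj^\kappa2^{-j}$ on $\cD_j^\ast$. If $|S_j|\leq1$ on $\cD_j^\ast$, then~\eqref{Cauchy} with $t=1/(2j^2)$ gives
\begin{equation}
|S_{j+1}-S_j|=|Y_j+S_j\circ(\id+Y_j)-S_j|\leq Cj^{\kappa+2}2^{-j}\quad\text{on }\cD_{j+1}^\ast.
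\label{incr}
\end{equation}
For large $j_0$ these bounds add up to less than $1$, so~\eqref{incr} holds for all $j\geq j_0$ by induction.

Let $\cB$ be the Banach space of the fields in $\cY$ that are bounded on $\cD^\ast=\{|\rIm\varp|,|w|<r\}$, with the supremum norm. We have obtained holomorphic mappings $\Phi_j=(v_j,S_j):U_j\to\cV\times\cB$ whose increments $\Phi_{j+1}-\Phi_j$ are bounded by $Cj^{\kappa+2}2^{-j}$ on $U_{j+1}$.

\subsection*{The smooth family}
Put $\theta_j=j^{-A-3}$, let $\Pi_j(\mu)\subset\mC^s$ be the open polydisc of radius $\theta_j$ about $\mu$, and set
\[
\Gamma_j=\{\mu\in\Gamma:\Pi_j(\mu)\subset U_{j+1}\}.
\]
Mollify, at the scale $\theta_j/3$, the indicator function of the real $\theta_j/3$-neighborhood of $\Gamma_j$. This yields a smooth function $\chi_j:\mR^s\to[0,1]$ that equals $1$ on $\Gamma_j$, is supported within distance $2\theta_j/3$ of $\Gamma_j$, and satisfies $|D^q\chi_j|\leq C_q\theta_j^{-|q|}$ for every multi-index $q$. For real $\mu\in U_{j_0}$ define
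\begin{equation}
\Phi=(v,S)=\Phi_{j_0}+\sum_{j\geq j_0}\chi_j\,(\Phi_{j+1}-\Phi_j),\qquad v=(\omega',M'),
\label{series}
\end{equation}
each summand being zero outside the support of $\chi_j$. The polydisc of radius $\theta_j/3$ about any point of this support lies in $U_{j+1}$. By Cauchy's estimates and the Leibniz rule, the derivative $D_\mu^q$ of the $j$th summand is bounded by
\begin{equation}
C_q\,j^{\kappa+2+(A+3)|q|}\,2^{-j}.
\label{summand}
\end{equation}
These bounds are summable for every $q$. Hence $\Phi$ is $C^\infty$-smooth, and $\Phi-\Phi_{j_0}$ is as small as we wish in $C^{\max(\cL,Q)}(\Gamma)$ once $j_0$ is large.

Denote the arguments of $\id+S$ by $(\bx,X,\by,\bz,\bsigma)$. Since $S$ is real and belongs to $\cY$, the restriction of $\id+S$ to $\{\bsigma=0\}$ consists of a transformation of the form~\eqref{change} and an equality $\sigma=\Theta(\mu)$. This defines~\eqref{change} and $\Theta$. The identity $S\circ G=GS$ gives~ii). It also shows that $a$ is odd in $(\bx,X)$, so $a$ has zero mean. The rest of~i) follows for large $j_0$ from Cauchy's estimates on $\cD^\ast$, as does the invertibility of~\eqref{change}.

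For large $j_0$, the matrices $M'(\mu)$, $\mu\in\Gamma$, stay in a fixed compact subset of $\cM$, and the mappings $\omega'$ and $\beta'=\hbeta\circ M'$ are $\delta_0$-close to $F$ and $\beta$ in $C^Q(\Gamma)$. Let $\cG$ be the set of all $\mu\in\Gamma$ for which the pair $\bigl(\omega'(\mu),\Omega\bigr)$, $\beta'(\mu)$ is affinely $(\tau,\gamma,2)$-Diophantine. Then~v) holds, and Lemma~\ref{lmDioph} gives~iii).

\subsection*{The conjugacy}
It remains to prove~iv). We first check that on $\cG$ the iteration never stops and all the cutoff functions equal~$1$.

\begin{lem}\label{lmgood}
If $j_0$ is large, then $\cG\subset\Gamma_j$ for all $j\geq j_0$.
\end{lem}

\begin{proof}
Fix $\mu\in\cG$. Left and right multiplications of $B$ commute, so by~\eqref{Lk} every eigenvalue of $L_k(v(\mu))$ has the form
\[
\ri\bigl\langle k,(\omega',\Omega)\bigr\rangle+\lambda_1-\lambda_2,\qquad \lambda_1,\lambda_2\in\spec M'\cup\{0\}.
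\]
Here $\rIm(\lambda_1-\lambda_2)=\langle\beta',l\rangle$ with $|l|\leq2$. For $k\neq0$, all the eigenvalues are therefore at least $\gamma|k|^{-\tau}$ in modulus. Since $\|L_k(v(\mu))\|\leq C|k|$, Cramer's rule yields
\begin{equation}
\bigl\|L_k(v(\mu))^{-1}\bigr\|\leq C|k|^{(\tau+1)\dim E}\leq Cj^{A-1}\quad\text{for }0<|k|\leq j^3.
\label{Cramer}
\end{equation}

Suppose that $\mu\in\Gamma_i$ for $j_0\leq i<j$ (there is no hypothesis if $j=j_0$), and let $\tmu\in\Pi_j(\mu)$. Then $\tmu\in U_j$, because the radii $\theta_i$ decrease and $\theta_{j_0}<r$. For $j_0\leq i<j$, the function $v_{i+1}-v_i$ is holomorphic and bounded by $2^{-i}$ on $\Pi_i(\mu)$, so~\eqref{Cauchy} gives
\[
|v_j(\tmu)-v_j(\mu)|\leq\Bigl(C+2\sum_{i\geq1}2^{-i}\theta_i^{-1}\Bigr)\theta_j\leq C\theta_j.
\]
For the same $i$ we have $\chi_i(\mu)=1$, so~\eqref{series} gives
\[
|v_j(\mu)-v(\mu)|\leq\sum_{i\geq j}2^{-i}\leq C\theta_j.
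\]
Consequently, for $0<|k|\leq j^3$,
\[
\bigl\|L_k(v_j(\tmu))-L_k(v(\mu))\bigr\|\leq Cj^3\theta_j=Cj^{-A}.
\]
The product of this bound and~\eqref{Cramer} is at most $1/2$ for large $j_0$. By the Neumann series, $L_k(v_j(\tmu))$ has an inverse of norm at most $2Cj^{A-1}<j^A$. The same argument applies to the matrix component of $v_j(\tmu)$, as $|M'(\mu)^{-1}|\leq C$. Thus $v_j(\tmu)$ is $j$-nonresonant. We have shown that $\Pi_j(\mu)\subset U_{j+1}$, that is, $\mu\in\Gamma_j$.
\end{proof}

Let $\mu\in\cG$. By Lemma~\ref{lmgood} the series~\eqref{series} telescopes, so $v_j\to v$ and $S_j\to S$ uniformly on $\cD^\ast$. For large $j_0$, we have $|S_j|\leq r/2$ and $|DS_j|\leq1/2$ on the fixed domain $\{|\rIm\varp|,|w|<r/2\}$. On this domain the holomorphic fields $V_j=(I+DS_j)^{-1}V\circ(\id+S_j)$ converge uniformly to
\[
V'=(I+DS)^{-1}V\circ(\id+S),
\]
so their jets converge as well. By~\eqref{conjj}, $TV_j=\cN_{v_j}+TP_j$, and the coefficients of $TP_j$ are at most $2^{-j}$. Hence $TV'=\cN_v$. Moreover, $V'_X=\Omega$ and $V'_\sigma=0$ identically, because $S\in\cY$. The hyperplane $\{\bsigma=0\}$ is thus invariant under $V'$ and corresponds to $\{\sigma=\Theta(\mu)\}$. On it, the equalities $TV'=\cN_v$ and $V'_X=\Omega$ give exactly~\eqref{goal}. This proves~iv), and with it Theorem~\ref{thmain}. \qed

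\begin{rmk}
The same construction gives the Gevrey regularity in $\mu$ that is anticipated in \cite{S17MMJ} for the families of Theorem~\ref{thmain} (for other contexts, see \cite{W10}). Use a mollifier of Gevrey class~$2$. Then~\eqref{summand} holds with $C_q=C^{|q|+1}(|q|!)^2$. Since $j^{(A+3)|q|}\leq C^{|q|}(|q|!)^{A+3}2^{j/2}$, summation over $j$ bounds $D_\mu^q\Phi$ on $\Gamma$ by $C^{|q|+1}(|q|!)^{A+5}$.
\end{rmk}

\end{document}
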